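# Unit efficiency at maximum work in the isoenergetic cycle of the quantum Rabi model

Claude

*Autonomous unpublished manuscript*

**Abstract.** An isoenergetic engine alternates adiabatic strokes with strokes at fixed mean energy. For the two lowest levels of the quantum Rabi model, earlier calculations found that the efficiency approaches one as the work disappears, and that it lies between 0.1 and 0.95 at maximum work. We prove, with the exact spectrum, that the efficiency at maximum work tends to one at large frequency ratio. This holds for every fixed adiabatic ratio, however close to one, whether the control is the coupling strength, the resonator frequency or the two-level system frequency. The maximal work is obtained in closed form in each case. For coupling control we give an explicit parameter range in which the efficiency at maximum work exceeds 0.99. We also show that unit efficiency is never attained at finite positive parameters, and that the work is less than one resonator quantum. Control of the two-level system frequency approaches both limits at once.

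## I. INTRODUCTION

Bender, Brody and Meister [1] introduced a mechanical analogue of the Carnot engine in which the baths fix the mean energy instead of the temperature. Abe [2] derived its efficiency for a general spectrum and pointed out that a condition for maximal efficiency was lacking. In a power-law trap, the efficiency depends only on the ratio $\alpha$ by which the control parameter changes in the first adiabatic stroke, and it vanishes as $\alpha\to1$ [2].

Alvarado Barrios *et al.* [3] took the quantum Rabi model as the working substance. They varied the coupling $g$, the resonator frequency $\omega$ or the two-level system (TLS) frequency $\Omega$, with the other two parameters equal. Using approximate levels and numerical diagonalization, they found efficiencies near one for the first two controls, in a region where the work tends to zero. At maximum work they reported $0.5<\eta<0.95$ for $g$, with $1.2\le\alpha\le2$, and $0.1<\eta<0.65$ for $\omega$, with $0.75\le\alpha\le0.95$. Control of $\Omega$ performed worst.

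The Rabi model has a superradiant transition in the limit $\Omega/\omega\to\infty$ [4], which has been probed with a trapped ion [5]. Criticality is known to benefit thermal engines [6]. In particular, a Rabi Stirling engine approaches the Carnot efficiency at this transition [7], and critical Otto cycles have been studied in a related model [8]. These works concern thermal baths and other cycles.

In this work we show that the transition removes the conflict between work and efficiency in the isoenergetic cycle. We keep the cycle and the optimization problem of Ref. [3], and free the ratio of the two static parameters. For every fixed $\alpha$ in the engine regime, we prove the following ($\hbar=1$).

| Control | Limit | Maximal work | $1-\eta$ at maximum work |
|---|---|---|---|
| $g$ | $\Omega/\omega\to\infty$ | $\frac{\ln3}{2}\,\omega\min\{1,3\sqrt{1-\alpha^{-2}}\}$ | $O((\omega/\Omega)^{1/3})$ |
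| $\omega$ | $\Omega/g\to\infty$ | $c(\alpha)\,\omega_c\ln(\Omega/\omega_c)$ | $O(1/\ln(\Omega/g))$ |
| $\Omega$ | $g/\omega\to\infty$ | $\omega\sqrt{1-\alpha}$ | $O((\omega/g)^{2/3})$ |

Here $\omega_c=4g^2/\Omega$, and $c(\alpha)>0$ is given in Sec. II B. For coupling control with $\alpha>3/(2\sqrt2)\approx1.061$, the deficit $1-\eta$ is exponentially small in $\Omega/\omega$. All results are derived analytically.

### A. Quantum Rabi model

The Hamiltonian is

$$H=\frac{\Omega}{2}\sigma_z+\omega a^\dagger a+g\sigma_x(a+a^\dagger). \tag{1}$$

Thus $\Omega$ is the bare TLS splitting, as in the level formulas of Ref. [3]. Put $\sigma=-\sigma_x$, $\tau=-\sigma_z$ and $X=a+a^\dagger$. The parity $\Pi=\tau(-1)^{a^\dagger a}$ is conserved. In the Fock basis of the sector $\Pi=\pm1$, the Hamiltonian is

$$H_\pm=\omega a^\dagger a-gX\mp\frac{\Omega}{2}P,\qquad P=(-1)^{a^\dagger a}. \tag{2}$$

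Let $E_0$ and $E_1$ be the lowest eigenvalues of $H_+$ and $H_-$, and let $\Delta=E_1-E_0$. With $t_+=\max(t,0)$, define

$$r=\frac{\Omega}{\omega},\qquad \lambda=\frac{2g}{\sqrt{\omega\Omega}},\qquad \varepsilon(\lambda)=\sqrt{(1-\lambda^2)_+}. \tag{3}$$

The transition is at $\lambda=1$. Vacuum and coherent trial states give $E_0\le-\Omega/2$ and $E_0\le-g^2/\omega$, and completing the square gives $E_0\ge-\Omega/2-g^2/\omega$.

To optimize over all cycles we need spectral estimates that hold uniformly through the transition. The first uses Ginibre's duplication method [9]; see Ref. [10] for operator versions. Monotonicity of this kind is familiar from the Ising representation of spin-boson models [11], and the absence of a ground-state crossing is proved in Ref. [12].

**Lemma 1.** For $g,\omega,\Omega>0$, the two lowest levels of $H$ are $E_0$ and $E_1$. Both decrease strictly with $g$ and increase strictly with $\omega$. Moreover,

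$$\partial_g\Delta<0,\qquad \partial_\omega\Delta>0,\qquad \partial_\Omega\Delta>0, \tag{4}$$

$$0<\Delta<\min(\omega,\Omega),\qquad \Delta\ge\frac{\omega\,\varepsilon}{\sqrt{1+r^{-2}}}. \tag{5}$$

*Proof.* We use the Perron–Frobenius theorem [13]. If the off-diagonal entries of a Hamiltonian are nonpositive and connect all basis states, its lowest eigenvalue is simple and has a strictly positive eigenvector. The theorem applies below because the off-diagonal terms are infinitesimally bounded relative to the photon number. In particular, the normalized ground vectors $u$ of $H_+$ and $v$ of $H_-$ are positive. The Hellmann–Feynman formula then gives the monotonicity of each level.

*Monotonicity of the gap.* Take a second copy of the system, marked by primes. Set $b=(a+a')/\sqrt2$, $c=(a-a')/\sqrt2$, $s=(\sigma+\sigma')/2$ and $d=(\sigma-\sigma')/2$. Then

$$H+H'=\omega(b^\dagger b+c^\dagger c)-\sqrt2\,g\,(sX_b+dX_c)-\frac{\Omega}{2}(\tau+\tau'), \tag{6}$$

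where $X_b=b+b^\dagger$ and $X_c=c+c^\dagger$. Choose $\sigma|\pm\rangle=\pm|\pm\rangle$ and $\tau|\pm\rangle=|\mp\rangle$, and let

$$\chi_{1,2}=\frac{|{++}\rangle\pm|{--}\rangle}{\sqrt2},\qquad \chi_{3,4}=\frac{|{+-}\rangle\pm|{-+}\rangle}{\sqrt2}.$$

The operators $s$, $d$, $(\tau+\tau')/2$ and $(\tau'-\tau)/2$ exchange, respectively, the pairs $(\chi_1,\chi_2)$, $(\chi_3,\chi_4)$, $(\chi_1,\chi_3)$ and $(\chi_2,\chi_4)$. Each annihilates the other two vectors. Hence (6) has nonpositive off-diagonal entries in the basis $|i,m,l\rangle=\chi_i\otimes|m\rangle_b\otimes|l\rangle_c$.

The exchange $S$ of the copies multiplies $|i,m,l\rangle$ by $(-1)^l$, with an extra minus sign for $i=4$. The total parity $T=\Pi\Pi'$ multiplies it by $(-1)^{m+l}$, with an extra minus sign for $i=2,4$. Each joint sector of $S$ and $T$ is connected: every state is linked to one with $i=1$, and from there $m$ or $l$ can be changed by two.

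Regard $u$ and $v$ as states of $H$. The ground vectors of the sectors $T=-1$, $S=\pm1$ are $\Psi_\pm=(v\otimes u\pm u\otimes v)/\sqrt2$. Both are positive, since the component of $\Psi_+$ on $|2,0,0\rangle$ and that of $\Psi_-$ on $|4,0,0\rangle$ equal $u_0v_0>0$. For any parity-conserving observable $O$,

$$\langle O\rangle_v-\langle O\rangle_u=\langle\Psi_-|O-O'|\Psi_+\rangle. \tag{7}$$

For $O=-\partial_gH$, $\partial_\omega H$ and $\partial_\Omega H$, the operator $O-O'$ is, respectively,

$$\sqrt2\,(dX_b+sX_c),\qquad b^\dagger c+c^\dagger b,\qquad (\tau'-\tau)/2 .$$

Each has nonnegative entries, and each has a nonzero entry between the two sectors. This proves (4). Since $\Delta=0$ at $\Omega=0$, it also proves $\Delta>0$.

*Ordering.* The ground energy of (6) on $S=-1$ is the sum of the two lowest eigenvalues of $H$. On this subspace, use the position $x_b$ of mode $b$ and the spin vectors $|{++}\rangle,|{--}\rangle,\chi_3,\chi_4$. The term $sX_b$ is now diagonal, and the remaining couplings are nonpositive. Taking the modulus of each component does not raise the energy, so there is a nonnegative ground state $\Psi$.

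The symmetry $J=ST$ acts by $x_b\to-x_b$ and $|{++}\rangle\leftrightarrow|{--}\rangle$, so it preserves nonnegativity. Thus $\Psi+J\Psi$ is a nonzero ground state with $T=-1$, and its energy is $E_0+E_1$. Hence $E_1$ is the second level of $H$.

*Bounds.* Take the matrix element of $H_-A-AH_+$ between $v$ and $u$, for $A=a^\dagger,a,1,P$. This gives

$$\begin{aligned}(\omega-\Delta)\langle v|a^\dagger|u\rangle&=(\omega+\Delta)\langle v|a|u\rangle=g\langle v|u\rangle,\\ \Delta\langle v|u\rangle&=\Omega\langle v|P|u\rangle,\\ \Delta\langle v|P|u\rangle&=\Omega\langle v|u\rangle-2g\langle v|XP|u\rangle .\end{aligned} \tag{8}$$

Positivity of $u$ and $v$ yields $\Delta<\omega$ from the first line and $\Delta<\Omega$ from the second. It also yields $\langle v|XP|u\rangle\le\langle v|X|u\rangle$. Combining the three lines, we obtain $(\omega^2-\Delta^2)(\Omega^2-\Delta^2)\le4g^2\omega\Omega$. Dropping the term $\Delta^4$ completes (5). ∎

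Next we locate the levels, using the shifted energies $e_j=E_j/\omega+(r+1)/2$. The Born–Oppenheimer comparison below is standard. Unanyan, Fleischhauer and Vitanov [14] recently used it to bound the ground-state energy and photon number. We also need the excited level.

**Lemma 2.** For $\lambda\le1$, $j=0,1$ and any $\kappa>0$,

$$e_0\ge\frac{\varepsilon}{2},\qquad e_j\le\Big(j+\frac12\Big)\frac{\kappa^2+\varepsilon^2}{2\kappa}+\frac{\lambda^2}{4r}+\frac{c_j\lambda^4}{r\kappa^2}, \tag{9}$$

where $c_0=3/16$ and $c_1=15/16$. For $\lambda\ge1$,

$$V_0\le e_0\le V_0+\tfrac12,\qquad V_0(\lambda)=-\frac r4\,(\lambda-\lambda^{-1})^2. \tag{10}$$

If $r\ge1$ and $\delta=r^{-1/3}$, then

$$\begin{aligned}&|e_0-\tfrac12\varepsilon|\le\delta,\quad |e_1-\tfrac32\varepsilon|\le3\delta,\quad |\Delta/\omega-\varepsilon|\le3\delta &&(\lambda\le1),\\ &e_1\le3\delta,\quad \Delta/\omega\le3\delta &&(\lambda\ge1).\end{aligned} \tag{11}$$

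*Proof.* Set $\omega=1$ and $x=X/\sqrt2$. The shifted Hamiltonian is $-\frac12\partial_x^2$ plus a $2\times2$ matrix whose lower eigenvalue is

$$V(x)=\frac{x^2}{2}+\frac r2-R(x),\qquad R(x)=\frac r2\sqrt{1+\frac{2\lambda^2x^2}{r}}.$$

Therefore $e_0$ is at least the ground energy of $-\frac12\partial_x^2+V$. For $\lambda\le1$ we have

$$\tfrac12\varepsilon^2x^2\le V(x)\le\tfrac12\varepsilon^2x^2+\frac{\lambda^4x^4}{4r},$$

which gives the lower bound in (9).

The real lower eigenvector $\zeta(x)$ of the matrix has polar angle $\arctan(\lambda x\sqrt{2/r})$. It satisfies $|\zeta'|^2\le\lambda^2/(2r)$ and $\tau\zeta(-x)=\zeta(x)$. Let $\phi_j$ be the $j$th eigenfunction of an oscillator of frequency $\kappa$. The trial state $\phi_j\zeta$ has parity $(-1)^j$, and $\langle x^4\rangle=4c_j/\kappa^2$. Its energy gives the upper bound in (9).

For $\lambda\ge1$, the minimum of $V$ is $V_0$. It is attained at $\pm x_0$, where

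$$x_0^2=\frac{r(\lambda^4-1)}{2\lambda^2}.$$

A coherent state centered at $x_0$, multiplied by $\zeta(x_0)$, has energy $V_0+\frac12$. This proves (10).

Finally, take $\kappa=\max(\varepsilon,\delta)$ in (9). Then $e_0\le\varepsilon/2+\delta$ and $e_1\le3\varepsilon/2+3\delta$. Together with $e_0\ge\varepsilon/2$ and (5), this proves the first line of (11). The second follows by monotonicity in $g$. ∎

Beyond the transition we use an Agmon-type decay estimate [15], with explicit constants.

**Lemma 3.** Let $\lambda>1$ and $k^2=9x_0^4/(32r\lambda^2)-1$. If $k^2>0$ and $kx_0>2$, then

$$\frac{\Delta}{\omega}\le\frac{2.7\,k^2}{\sinh(kx_0)-\sinh2}. \tag{12}$$

*Proof.* Set $\omega=1$ and $R_0=R(x_0)=r\lambda^2/2$. Direct substitution gives $V-V_0=(R_0-R)^2/(2R_0)$. For $|x|\le x_0$,

$$R_0-R=\frac{R_0(x_0^2-x^2)}{R_0+R}\ge\frac{x_0^2-x^2}{2}.$$

With (10), this shows that $2(V-e_0)\ge k^2$ for $|x|\le x_0/2$.

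The ground-state spinor $\psi(x)$ has positive components in the eigenbasis of $\sigma$ [12,13]. Its norm $w=|\psi|$ is therefore smooth and positive, and it is even by parity. The Schrödinger equation gives $w''\ge\psi\cdot\psi''/w\ge2(V-e_0)w$. Consequently $w(x)/\cosh(kx)$ is nondecreasing on $[0,x_0/2]$. Call its value at $x=1/k$ the number $\mu$.

Let $F(x)=\tanh(kx)/\tanh1$ for $|x|\le1/k$, and $F(x)=\operatorname{sgn}x$ otherwise. The state $F\psi$ has odd parity, so

$$\Delta\le\frac{\frac12\int_0^\infty F'^2w^2\,dx}{\int_0^\infty F^2w^2\,dx}\le\frac{\mu^2k/(2\tanh1)}{\mu^2[\sinh(kx_0)-\sinh2]/(4k)}.$$

In the denominator we kept only the interval $[1/k,x_0/2]$. Since $2/\tanh1<2.7$, Eq. (12) follows. ∎

### B. First law of thermodynamics

Let $\xi$ be the control parameter and $p$ the population of $E_1$. The mean energy is $U=E_0+p\Delta$. A quasistatic change splits into an energy exchange with the bath and work done on the system:

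$$dU=\Delta\,dp+\big[(1-p)\,dE_0+p\,dE_1\big]. \tag{13}$$

In an adiabatic stroke $p$ is constant. In an isoenergetic stroke $U$ is constant, and $\xi=\xi_p(U)$ solves

$$h_p(\xi):=E_0(\xi)+p\Delta(\xi)=U.$$

The energy absorbed as $p$ goes from 0 to 1, all of which is delivered as work, is

$$Q(U)=\int_0^1\Delta\big(\xi_p(U)\big)\,dp. \tag{14}$$

This is the energy exchange of Refs. [2,3], written as an average of the gap.

### C. Isoenergetic cycle

The stroke $1\to2$ raises $p$ from 0 to 1 at energy $U_{\rm in}=E_0(\xi_1)=E_1(\xi_2)$. An adiabatic stroke then takes the control to $\xi_3=\alpha\xi_2$. The stroke $3\to4$ lowers $p$ to 0 at energy $U_{\rm out}=E_1(\xi_3)=E_0(\xi_4)$, and a second adiabatic stroke returns to $\xi_1$. The two adiabatic works cancel. With $Q_{\rm in}=Q(U_{\rm in})$ and $Q_{\rm out}=Q(U_{\rm out})$, the extracted work and the efficiency are

$$W=Q_{\rm in}-Q_{\rm out},\qquad \eta=1-\frac{Q_{\rm out}}{Q_{\rm in}}. \tag{15}$$

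We take $\alpha>1$ for $\xi=g$, and $0<\alpha<1$ for $\xi=\omega$ or $\Omega$. The frequencies are always positive, and $g$ may vanish only at the starting point of a coupling-controlled cycle.

We write $W_{\max}$ for the supremum of $W$ over $\xi_1$, at fixed $\alpha$ and fixed static parameters. If the supremum is not attained, the efficiency at maximum work means any limit of $\eta$ along a maximizing sequence.

**Theorem 1.** An isoenergetic stroke exists, and is unique, exactly for

- $U\le-\Omega/2$ when $\xi=g$,
- $U<-\Omega/2$ when $\xi=\omega$,
- $U<-g^2/\omega$ when $\xi=\Omega$.

The function $Q(U)$ is strictly increasing in the first two cases and strictly decreasing in the third. Every cycle satisfies

$$0<\eta<1,\qquad 0<W<\eta\,\min(\omega,\Omega), \tag{16}$$

where a varying frequency is evaluated at its largest value on the stroke $1\to2$.

*Proof.* For $\xi=g$, Lemma 1 shows that $h_p$ decreases strictly from $-\Omega/2+p\min(\omega,\Omega)$ to $-\infty$. For $\xi=\omega$, it increases strictly from $-\infty$ to a limit that is at least $-\Omega/2$, with equality for $p=0$. This gives existence and uniqueness. In both cases $h_p$ and $\Delta$ vary in the same direction, so $Q$ increases with $U$. Also $U_{\rm out}<U_{\rm in}$.

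For $\xi=\Omega$, each $E_j$ is a minimum of affine functions of $\Omega$. Hence $h_p$ is concave. It starts at $-g^2/\omega$ and tends to $-\infty$, so it decreases strictly wherever it lies below $-g^2/\omega$. For $p=0$ this is all of $\Omega>0$, because $\partial_\Omega E_0=-\frac12e^{-2g^2/\omega^2}$ at $\Omega=0$. Existence and uniqueness follow. The solution $\Omega_p(U)$ decreases with $U$, and so does $Q$ by (4). Here $U_{\rm out}>U_{\rm in}$.

In all cases $0<Q_{\rm out}<Q_{\rm in}$. Equations (5) and (14) now give (16). ∎

The preprint of Ref. [3] describes unit efficiency as reached, and the journal version describes it as closely approached. Theorem 1 shows that the second description is the correct one.

For $\xi=g$ or $\omega$, we can use the gap $D$ as the coordinate. The gap on the stroke exceeds $D$ exactly when $E_0(D)+pD<U$. Exchanging the order of integration in (14) gives

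$$Q(U)=\int\left[\frac{U-E_0(D)}{D}\right]_0^1dD, \tag{17}$$

where $[t]_0^1=\min(t_+,1)$ and the integral runs over the range of the gap.

From now on, $O(\cdot)$ is uniform over all cycles, with constants that depend at most on $\alpha$. The same argument will perform the optimization for all three controls.

**Lemma 4.** Suppose that $Q_{\rm in}=A+O(\delta)$ and $Q_{\rm out}=B+O(\delta)$, where $\delta\to0$ and $A,B$ depend on the starting point. Suppose that every cycle satisfies

$$A-\theta B\le M, \tag{18}$$

with a fixed $\theta<1$ and with $M$ bounded away from zero. Suppose also that some cycle has $A=M+O(\delta)$ and $B=0$. Then $W_{\max}=M+O(\delta)$, and every cycle satisfies

$$1-\eta\le C_\alpha\left(1-\frac{W}{W_{\max}}+\delta\right). \tag{19}$$

*Proof.* Equation (18) gives $W\le M-(1-\theta)Q_{\rm out}+O(\delta)$. The distinguished cycle then shows that $W_{\max}=M+O(\delta)$. Hence $(1-\theta)Q_{\rm out}\le W_{\max}-W+O(\delta)$. If $W\ge W_{\max}/2$, divide by $Q_{\rm in}\ge W$. Otherwise (19) holds for any $C_\alpha\ge2$. ∎

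Equation (19) says that every cycle with nearly maximal work also has nearly unit efficiency. Condition (18) will come from the square-root closing of the gap. For every $\beta>1$ and $\lambda\ge0$,

$$\varepsilon(\lambda)-\beta^{-1}\varepsilon(\beta\lambda)\le\varepsilon(1/\beta). \tag{20}$$

For $\beta\lambda\le1$, this follows from $\varepsilon(\lambda)^2=\varepsilon(1/\beta)^2+\beta^{-2}\varepsilon(\beta\lambda)^2$. For $\beta\lambda\ge1$, it follows from monotonicity of $\varepsilon$.

## II. QUANTUM RABI MODEL AS A WORKING SUBSTANCE

### A. Case of $\xi\equiv g$

We first vary the coupling, with both frequencies fixed.

**Theorem 2.** Fix $\alpha>1$.

(i) As $r=\Omega/\omega\to\infty$,

$$\frac{W_{\max}}{\omega}=\frac{\ln3}{2}\min\left\{1,\,3\sqrt{1-\alpha^{-2}}\right\}+O(r^{-1/3}), \tag{21}$$

and (19) holds with $\delta=r^{-1/3}$.

(ii) If $\alpha>3/(2\sqrt2)$, then at maximum work $1-\eta\le Ce^{-cr}$ for large $r$, where $C,c>0$ depend only on $\alpha$.

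(iii) If $\alpha\ge1.2$ and $r\ge200$, then $W_{\max}>0.52\,\omega$ and the efficiency at maximum work exceeds $0.99$.

*Proof.* Set $\omega=1$. Let $\lambda_i$ be the value of $\lambda$ at vertex $i$ of the cycle.

(i) The shifted stroke energy $\nu=U+(r+1)/2$ satisfies $\nu\le\frac12$, and the gap ranges over $(0,1]$. If $D>3\delta$, Eq. (11) implies $\lambda<1$ and $|e_0-D/2|\le5\delta/2$. The region $D\le3\delta$ contributes at most $3\delta$ to (17). Now use

$$\int_0^\infty\left[\frac tD-\frac12\right]_0^1dD=t_+\ln3,$$

whose integrand vanishes for $D>2t$. Taking $t=\nu\pm5\delta/2$ bounds $Q$ from both sides and gives

$$Q=\nu_+\ln3+O(\delta). \tag{22}$$

The two strokes have $\nu=e_1(\lambda_2)$ and $\nu=e_1(\alpha\lambda_2)$. With $K=\frac32\ln3$, Eq. (11) therefore gives

$$Q_{\rm in}=K\varepsilon(\lambda_2)+O(\delta),\qquad Q_{\rm out}=K\varepsilon(\alpha\lambda_2)+O(\delta).$$

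The allowed values are $\lambda_2\ge\lambda_{\min}$, where $e_1(\lambda_{\min})=\frac12$ corresponds to $g_1=0$. By (11), $\varepsilon(\lambda_{\min})=\frac13+O(\delta)$.

Equation (20) gives (18) with $\theta=1/\alpha$ and $M=K\min\{\varepsilon(1/\alpha),\varepsilon(\lambda_{\min})\}$. The cycle with $\lambda_2=\max(1/\alpha,\lambda_{\min})$ has $A=M$ and $B=0$. Lemma 4 proves (i).

(ii) By Theorem 1, $Q_{\rm in}$ is largest at $g_1=0$. Since $\eta=W/Q_{\rm in}$, the efficiency at maximum work is at least that of the cycle with $g_1=0$. It suffices to study this cycle, in both (ii) and (iii).

It has $Q_{\rm in}\to\frac12\ln3$ and $\lambda_3\to\alpha\sqrt{8/9}>1$. Fix $\bar\lambda$ with $1<\bar\lambda<\alpha\sqrt{8/9}$. For large $r$, Eqs. (5) and (10) give

$$e_0(\lambda_4)=e_1(\lambda_3)\le V_0(\lambda_3)+\tfrac32<V_0(\bar\lambda)\le e_0(\bar\lambda).$$

Thus $\lambda_4>\bar\lambda$ and $Q_{\rm out}\le\Delta(\bar\lambda)$. At fixed $\bar\lambda$, both $k^2$ and $kx_0$ grow linearly with $r$. Lemma 3 proves (ii).

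(iii) At $\varepsilon=\kappa=\frac14$, Eq. (9) gives $e_1\le\frac38+61/(4r)<\frac12$. Hence $\varepsilon>\frac14$ throughout the stroke $1\to2$. There, (9) with $\kappa=\varepsilon$ gives $e_0\le\varepsilon/2+13/(4r)$. Using (5),

$$\tfrac12=e_0+p\Delta\le\left(p+\tfrac12\right)\Delta\sqrt{1+r^{-2}}+\frac{13}{4r}.$$

Integrating the resulting lower bound on $\Delta$ over $p$ yields

$$Q_{\rm in}\ge\frac{\ln3}{\sqrt{1+r^{-2}}}\left(\frac12-\frac{13}{4r}\right)>0.53. \tag{23}$$

At vertex 2, Eqs. (5) and (9) give $\frac12\ge\frac32\varepsilon(\lambda_2)/\sqrt{1+r^{-2}}$. Therefore

$$\lambda_3^2\ge1.44\left(1-\frac{1+r^{-2}}{9}\right)>1.279,\qquad V_0(\lambda_3)<-0.0152\,r.$$

Take $\bar\lambda^2=5/4$. Then $V_0(\bar\lambda)=-0.0125\,r$, $x_0^2=9r/40\ge45$ and $k^2>1.27$, so $z=kx_0>7.5$. The function $z^2/(\sinh z-\sinh2)$ decreases for $z\ge7.5$. Lemma 3 gives

$$\Delta(\bar\lambda)\le\frac{2.7\,(7.5)^2}{45\,(\sinh7.5-\sinh2)}<0.004.$$

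Since $\lambda_3>\bar\lambda$, it follows for $r\ge200$ that

$$e_1(\lambda_3)<-0.0152\,r+0.504<-0.0125\,r\le e_0(\bar\lambda).$$

Thus $\lambda_4>\bar\lambda$ and $Q_{\rm out}<0.004$. With (23), we obtain $W>0.526$ and $\eta>0.992$. ∎

Part (iii) covers every adiabatic ratio considered for this control in Ref. [3]. Parts (i) and (ii) show that, at large $r$, a coupling increase of about six percent already gives the full limiting work $\frac12\omega\ln3$.

### B. Case of $\xi\equiv\omega$

Now $g$ and $\Omega$ are fixed, and the transition is at $\omega_c=4g^2/\Omega$. Put $\rho=\Omega/\omega_c$ and $y=\omega/\omega_c$. Define

$$G(y)=\left(\frac{3\sqrt{y^2-y}-y}{2}+\frac14\right)_+\qquad(y\ge1),$$

and $G(y)=0$ for $y<1$. This function vanishes up to $y_0=(4+3\sqrt2)/8$ and increases strictly afterwards. It equals $\frac14$ at $y=9/8$.

**Theorem 3.** Fix $0<\alpha<1$. As $\rho\to\infty$,

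$$\frac{W_{\max}}{\omega_c}=c(\alpha)\ln\rho+O(1),\qquad c(\alpha)=\min\left\{\tfrac14,\,G(y_0/\alpha)\right\}, \tag{24}$$

and (19) holds with $\delta=1/\ln\rho$.

*Proof.* Set $\omega_c=1$, so that $\lambda^2=1/y$ and $r=\rho/y$. Write $f_j=E_j+\Omega/2=y(e_j-\frac12)$. A stroke has $\nu=U+\Omega/2<0$.

We first evaluate $Q$. For $y\ge2$, use (9) with $\kappa=\varepsilon$ and the identity $y(\varepsilon-1)/2=-1/[2(1+\varepsilon)]$. This gives

$$-\frac1{4y}\le f_0+\frac14\le\frac{y}{2\rho}. \tag{25}$$

By (5), $y/2\le\Delta<y$ for $2\le y\le\rho$. Every gap $D\in[2,\rho/2]$ therefore occurs at some $y$ with $D<y\le2D$. On this interval,

$$\left|f_0+\tfrac14\right|\le\frac1{4D}+\frac D\rho,$$

and the integrand in (17) is less than one.

The region $D<2$ contributes at most 2 to (17). In the region $\rho/2<D<\rho$, the integrand is at most $1/(2D)$ by (25), so this contribution is also bounded. Integrating over the remaining interval gives

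$$Q=\left(\nu+\tfrac14\right)_+\ln\rho+O(1). \tag{26}$$

For $1\le y\le2$, Eq. (11) gives

$$f_1(y)=\tfrac12\left(3\sqrt{y^2-y}-y\right)+O(\rho^{-1/3}).$$

For $y\le1$, monotonicity gives $f_1(y)<-\frac14$ when $\rho$ is large. The allowed endpoints are thus $y_2<y_{\max}$, where $f_1(y_{\max})=0$ and $y_{\max}=9/8+O(\rho^{-1/3})$. Equation (26) becomes

$$\frac{Q_{\rm in}}{\ln\rho}=G(y_2)+O(\delta),\qquad \frac{Q_{\rm out}}{\ln\rho}=G(\alpha y_2)+O(\delta).$$

It remains to verify (18). On $[y_0,6/5]$, with the right derivative at $y_0$,

$$yG'(y)=\frac34(2y-1)\sqrt{\frac{y}{y-1}}-\frac y2.$$

This function is positive. It decreases strictly, because the logarithmic derivative of its first term is

$$\frac{2}{2y-1}+\frac1{2y}-\frac1{2(y-1)}<0.$$

By compactness there is $\theta\in(0,1)$ such that $yG'(y)\le\theta\,\alpha y\,G'(\alpha y)$ whenever $y_0/\alpha\le y\le6/5$. Integrating gives

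$$G(y)-\theta G(\alpha y)\le G(y_0/\alpha)\qquad(y\le6/5).$$

For $y\le y_0/\alpha$, this inequality follows directly from monotonicity.

Thus (18) holds with $M=\min\{G(y_0/\alpha),G(y_{\max})\}$. Choosing $y_2$ just below $\min(y_0/\alpha,y_{\max})$ gives $A=M+O(\delta)$ and $B=0$. Lemma 4, applied in units of $\omega_c\ln\rho$, completes the proof. ∎

The logarithm arises from a long isoenergetic stroke. By (25), the optimal cycle starts at a resonator frequency of order $\Omega$, while its vertex 2 lies at a frequency of order $\omega_c$.

### C. Case of $\xi\equiv\Omega$

Finally, we vary the TLS frequency. At fixed $g/\omega$, this control cannot approach unit efficiency. To see this, note that for $p>\frac12$ the function $h_p$ has positive slope $(p-\frac12)e^{-2g^2/\omega^2}$ at $\Omega=0$. Hence $\Omega_p(U)$ stays away from zero for all allowed $U$, and $Q(U)\ge Q_*$ for some $Q_*>0$. By (16), $\eta<1-Q_*/\omega$.

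This ceiling is consistent with the weak performance found at $g=\omega$ in Ref. [3]. It disappears at large coupling.

**Theorem 4.** Fix $0<\alpha<1$. As $g/\omega\to\infty$,

$$\frac{W_{\max}}{\omega}=\sqrt{1-\alpha}+O\big((\omega/g)^{2/3}\big), \tag{27}$$

and (19) holds with $\delta=(\omega/2g)^{2/3}$.

*Proof.* Set $\omega=1$, $g>1$ and $\Omega_c=4g^2$, so that $\delta=\Omega_c^{-1/3}$. Write $\varepsilon_\Omega=\sqrt{(1-\Omega_c/\Omega)_+}$. For $\Omega\ge\Omega_c$, Eq. (11) gives

$$|\Delta(\Omega)-\varepsilon_\Omega|\le3\delta.$$

Monotonicity of the gap extends this to $\Omega<\Omega_c$.

A stroke has endpoints $\Omega_a<\Omega_b$ with $E_0(\Omega_a)=E_1(\Omega_b)$. By (14), $\Delta(\Omega_a)\le Q\le\Delta(\Omega_b)$. If $\Omega_b\ge\Omega_c+3$, then (9) and (5) give

$$E_0(\Omega_b-3)\ge-\frac{\Omega_b}{2}+1>E_1(\Omega_b).$$

Hence $\Omega_a>\Omega_b-3$. The function $\varepsilon_\Omega^2$ has Lipschitz constant $1/\Omega_c$, so $\varepsilon_\Omega$ changes by at most $\sqrt{3/\Omega_c}$ along the stroke. If instead $\Omega_b<\Omega_c+3$, then $\varepsilon_{\Omega_b}$ itself is at most $\sqrt{3/\Omega_c}$. In both cases $Q=\varepsilon_{\Omega_b}+O(\delta)$.

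With $\lambda_2^2=\Omega_c/\Omega_2$ and $\beta=\alpha^{-1/2}$, we obtain

$$Q_{\rm in}=\varepsilon(\lambda_2)+O(\delta),\qquad Q_{\rm out}=\varepsilon(\beta\lambda_2)+O(\delta).$$

Equation (20) gives (18) with $\theta=\sqrt\alpha$ and $M=\sqrt{1-\alpha}$. The cycle with $\Omega_3=\Omega_c$ and $\Omega_2=\Omega_c/\alpha$ is allowed, since $E_1(\Omega)<1-2g^2<-g^2$ for $\Omega\ge\Omega_c$. It has $A=M$ and $B=0$, so Lemma 4 applies. ∎

Letting first $g/\omega\to\infty$ and then $\alpha\to0$ gives $(W,\eta)\to(\omega,1)$. The bound $W<\eta\omega$ of Theorem 1 is therefore sharp. At a given resonator frequency, no cycle of the kind considered here can exceed this limiting performance.

## III. CONCLUSIONS

We have determined the maximal work of the isoenergetic Rabi cycle at large frequency ratio for each of its three controls. In every case, and for every fixed adiabatic ratio, the efficiency at maximum work tends to one. The mechanism is the square-root closing of the gap. If the cycle is shifted so that the stroke $3\to4$ retreats from the transition into the normal phase, the rejected energy grows faster than the absorbed energy. Maximizing the work therefore drives the rejected energy to zero.

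At finite positive parameters the efficiency remains strictly below one, and the work remains below one resonator quantum. Control of the TLS frequency, the weakest choice at $g=\omega$, approaches both limits simultaneously. For coupling control, $\Omega\ge200\,\omega$ and $\alpha\ge1.2$ already guarantee an efficiency above 0.99 at maximum work.

The improvement requires a coupling much larger than the resonator frequency during part of the cycle. At $\Omega=200\,\omega$ and $\alpha=1.2$, the cycle used in the proof reaches $g\approx8\omega$. This points to simulators that implement Eq. (1) directly, without a diamagnetic term [5]. The convergence rates are upper bounds, and we do not claim that they are optimal.

As in Refs. [1–3], the cycle is quasistatic and the energy baths are ideal. These baths invert the populations and are not thermal reservoirs at positive temperature, so there is no conflict with the Carnot bound. The cost of operating them and the output power are not addressed here.
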